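\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\meas}{\operatorname{meas}}

\title[Large values of the zeta function by the box principle]{\bf Large values of the Riemann zeta function on vertical lines by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $\alpha\in(1/2,1)$ and large $T$ we give a short elementary proof of the inequality
$$
\max_{0\le t\le T}|\zeta(\alpha+it)|\ge\exp\left(\frac{c_\alpha(\log T)^{1-\alpha}}{(\log\log T)^\alpha}\right),\qquad c_\alpha=0.24\,(2\alpha-1)^{1-\alpha}.
$$
This contains Aistleitner's version of a theorem of Montgomery, which has $0.18$ in place of $0.24$. The proof uses the box principle, partial summation and Chebyshev's bound for primes. It needs no resonator, no smoothing kernel and no information on the zeros of $\zeta$. A lower bound for the measure of the set of large values follows in a few more lines.
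\end{abstract}

\maketitle

\section{Introduction and statement of results}

The order of growth of $\zeta(\alpha+it)$ is not known for any fixed $\alpha\in(1/2,1)$. The Riemann Hypothesis implies that
$$
\log|\zeta(\alpha+it)|=\mathcal{O}\left(\frac{(\log t)^{2-2\alpha}}{\log\log t}\right)\qquad\textrm{as $t\to\infty$}
$$
(see \cite[Chapter XIV]{titch}). In the opposite direction, Montgomery \cite{mont} showed unconditionally that for large $T$
\begin{equation}\label{mont}
\max_{0\le t\le T}|\zeta(\alpha+it)|\ge\exp(c_\alpha L),\qquad\textrm{where}\quad L=\frac{(\log T)^{1-\alpha}}{(\log\log T)^\alpha}
\end{equation}
and $c_\alpha=(\alpha-1/2)^{1/2}/20$, and he conjectured that $L$ is the correct scale. His proof, like its refinement by Ramachandra and Sankaranarayanan \cite{rs}, combines Diophantine approximation with a zero-density estimate.

A second approach is the resonance method of Voronin \cite{voronin}, Soundararajan \cite{sound} and Hilberdink \cite{hilber}. Aistleitner \cite{aist} extended it to resonators of length far beyond $T$, and obtained \eqref{mont} with $c_\alpha=0.18(2\alpha-1)^{1-\alpha}$. Bondarenko and Seip \cite{bs} streamlined this argument and improved the constant. Aistleitner, Mahatab and Munsch \cite{amm} introduced a simpler, completely multiplicative resonator for the case $\alpha=1$, and pointed out that it applies to $\alpha\in(1/2,1)$ as well. Proofs of \eqref{mont} with such a resonator were given by Yang \cite{yang} and by Yang and Zhao \cite{yz}.

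The purpose of this paper is to give an elementary proof, about one page long, of the following result.

\begin{theorem}\label{th1}
For every $\alpha\in(1/2,1)$ there is a number $T_0(\alpha)$ such that
$$
\max_{0\le t\le T}|\zeta(\alpha+it)|\ge\exp\left(0.24\,(2\alpha-1)^{1-\alpha}\frac{(\log T)^{1-\alpha}}{(\log\log T)^\alpha}\right)\qquad\textrm{for all $T\ge T_0(\alpha)$.}
$$
\end{theorem}

This contains \cite[Theorem 1]{aist}. Larger constants are known (see \cite{bs,dw,yz}), so the contribution lies in the proof. The only fact needed on the distribution of primes is Chebyshev's lower bound, and the only fact needed on $\zeta$ is the partial summation formula which continues it to $\operatorname{Re}s>0$. If we also use the classical mean square estimate for $\zeta$, the same argument shows that large values occur often.

\begin{theorem}\label{th2}
Fix $\alpha\in(1/2,1)$ and $0<\tau<(2\alpha-1)^{1-\alpha}/6$, and put $\beta=(6\tau)^{1/(1-\alpha)}$. If $T$ is large enough, then the set
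$$
F=\left\{t\in[0,T]:~|\zeta(\alpha+it)|\ge\exp(\tau L)\right\}
$$
has measure at least $T^{1-\beta}$.
\end{theorem}

Under the same hypotheses, \cite[Theorem 2]{aist} gives the smaller bound $T^{2\alpha-1-\beta}$. Bounds of the same shape as in Theorem~\ref{th2}, for all directions of $\log\zeta$, were recently obtained from resonators and zero-density estimates by Dong, Yang, Zhao and Zhou \cite[Theorem 1.6]{dyzz}.

Section~\ref{secidea} explains the idea and its relation to earlier work; the proofs do not depend on it. In Section~\ref{secproof} we deduce Theorem~\ref{th1} from two lemmas, which are proved in Section~\ref{seclemma}. Theorem~\ref{th2} is proved in Section~\ref{secth2}, and Section~\ref{secconc} discusses variants and limitations.

\section{The Diophantine argument revisited}\label{secidea}

Let $P$ be the product of the first $M$ primes, where $M$ is a small multiple of $\log T$, and write
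$$
\zeta(s)=G(s)\prod_{p\mid P}(1-p^{-s})^{-1}.
$$
Dirichlet's box principle produces values of $t$ for which all the numbers $p^{it}$, $p\mid P$, are fairly close to $1$. There the finite product has the size required in \eqref{mont}. The whole difficulty is to exclude that $G(\alpha+it)$ is very small at all of these points.

The earlier Diophantine proofs \cite{mont,rs} work with $\log\zeta$, and for this reason they have to keep away from the zeros. On the line $\alpha=1$, Granville and Soundararajan \cite[Section 6]{gs} treat the small primes by Dirichlet's theorem, and control the contribution of the other primes to $\log\zeta$ by the positivity of the Fej\'er kernel. Soundararajan \cite{sounddiv} had used a similar combination in the divisor problem. These two arguments are the closest to ours in spirit.

We apply positivity to $G$ itself, and not to its logarithm. The Dirichlet series of $G$ has non-negative coefficients, and its first term is $1$. For any Dirichlet polynomial $D(t)=\sum a_nn^{-it}$ with these two properties, and any bounded set $S\subset\mathbb{R}$ of measure $|S|>0$, we have
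$$
\frac1{|S|^2}\int_S\int_S D(u-v)\,du\,dv=\sum_n a_n\left|\frac1{|S|}\int_S n^{-iu}\,du\right|^2\ge1.
$$
We take for $S$ the largest of Dirichlet's boxes. Then the finite Euler product is large at \emph{every} difference $u-v$, and $S$ is so large that the pole of $G$ does not disturb the average. Hence $|G|\ge1/2$ at \emph{some} difference, which is all we need.

Each ingredient is classical. Bohr and Landau \cite{bl} removed the first Euler factors from $\zeta$ in their work on its zeros. Averages over differences appear in the Hal\'asz--Montgomery method \cite{topics}, and the analogous averages over ratio sets of characters are combined with a resonator in \cite{dkms}. We are not aware of an earlier proof of \eqref{mont} which joins these ingredients as above.

For comparison, the simplest earlier route known to us is that of \cite{amm}. It integrates against the square of an Euler product times a Gaussian, compares two such integrals through a self-similarity of the coefficients, and then removes the ranges of small and large $t$. In \cite{yang,yz} this is applied to an approximation of $\log\zeta$ which comes from a zero-density estimate. One could use the Hardy--Littlewood approximation \cite[Theorem 4.11]{titch} instead, but then a truncated sum over smooth numbers has to be bounded from below. None of these steps occurs in the present proof, where only the term $n=1$ is kept.

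\section{Proof of Theorem~\ref{th1}}\label{secproof}

Fix $\alpha\in(1/2,1)$ and $\lambda\in(0,2\alpha-1]$. Implied constants may depend on $\alpha$ and $\lambda$, the number $T$ is assumed to be large in terms of them, and $L$ is defined as in \eqref{mont}. Let $p_1<p_2<\dots$ be the primes, and put
$$
M=\left\lfloor\frac\lambda2\log T\right\rfloor,\qquad P=p_1\cdots p_M,\qquad E(s)=\prod_{p\mid P}(1-p^{-s}),\qquad G(s)=E(s)\zeta(s).
$$
Since $\log6<1.8$, we have $6^M\le T^{0.9\lambda}$.

Cut the unit circle into six half-open arcs of length $\pi/3$, and sort the points $u\in[0,T]$ into $6^M$ classes according to the arcs which contain $p_1^{iu},\dots,p_M^{iu}$. Let $S$ be a class of maximal measure $|S|$. Then
\begin{equation}\label{box}
|S|\ge6^{-M}T,\qquad\textrm{and}\qquad\cos\big((u-v)\log p\big)\ge\frac12\quad\textrm{for all $u,v\in S$ and $p\mid P$.}
\end{equation}
The next two lemmas say that on the differences of points of $S$ the function $E$ is always small, while $G$ is not.

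\begin{lemma}\label{lemma1}
For all $u,v\in S$ we have
$$
|E(\alpha+i(u-v))|\le\frac12\exp\left(-0.24\,\lambda^{1-\alpha}L\right).
$$
\end{lemma}

\begin{lemma}\label{lemma2}
As $T\to\infty$ we have
$$
\frac1{|S|^2}\int_S\int_S|G(\alpha+i(u-v))|\,du\,dv\ge1-o(1).
$$
\end{lemma}

By Lemma~\ref{lemma2} there are $u,v\in S$ such that $|G(\alpha+it)|\ge1/2$ for $t=u-v$. Here $|t|\le T$, and Lemma~\ref{lemma1} gives
$$
|\zeta(\alpha+i|t|)|=|\zeta(\alpha+it)|=\frac{|G(\alpha+it)|}{|E(\alpha+it)|}\ge\exp\left(0.24\,\lambda^{1-\alpha}L\right).
$$
The choice $\lambda=2\alpha-1$ yields Theorem~\ref{th1}.

\section{Proofs of the two lemmas}\label{seclemma}

\begin{proof}[Proof of Lemma~\ref{lemma1}]
Let $t=u-v$. By \eqref{box}, for $p\mid P$ we have
$$
|1-p^{-\alpha-it}|^2=1-2p^{-\alpha}\cos(t\log p)+p^{-2\alpha}\le\exp\left(-p^{-\alpha}+p^{-2\alpha}\right).
$$
As $\sum_pp^{-2\alpha}$ converges, it follows that $|E(\alpha+it)|\ll\exp\big(-\frac12\sum_{p\mid P}p^{-\alpha}\big)$. Chebyshev's bound $\pi(x)\ge(\log2+o(1))\,x/\log x$ shows that $p_M\le2M\log M$ for large $M$. Therefore
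\begin{equation}\label{primesum}
\frac12\sum_{p\mid P}p^{-\alpha}\ge\frac{M}{2\,(2M\log M)^\alpha}=\left(\frac14+o(1)\right)\lambda^{1-\alpha}L.
\end{equation}
The lemma follows because $1/4>0.24$ and $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma2}]
For every $y>0$, partial summation gives
$$
\zeta(s)=\sum_{m\le y}m^{-s}+\frac{y^{1-s}}{s-1}+\frac{\{y\}}{y^s}-s\int_y^\infty\frac{\{x\}}{x^{s+1}}\,dx,
$$
where $\{\cdot\}$ is the fractional part. This holds first for $\operatorname{Re}s>1$, and then by continuation for $\operatorname{Re}s>0$, $s\ne1$ (see \cite[Theorem 1.12]{mv}). For $s=\alpha+it$ with $|t|\le T$, the last two terms are trivially $\mathcal{O}(Ty^{-\alpha})$. Let $\mu$ be the M\"obius function. We take $y=T^2/d$, multiply by $\mu(d)d^{-s}$, and sum over the $2^M$ divisors $d$ of $P$. (It does no harm that $y<1$ for some $d$.) Since $\sum_{d\mid P}\mu(d)d^{-s}=E(s)$, and since $\sum_{d\mid(n,P)}\mu(d)$ is $1$ for $(n,P)=1$ and $0$ otherwise, we get
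$$
G(s)=\sum_{\substack{n\le T^2\\(n,P)=1}}n^{-s}+E(1)\,\frac{T^{2-2s}}{s-1}+\mathcal{O}\left(2^MT^{1-2\alpha}\right).
$$
Now put $s=\alpha+i(u-v)$ and average over $u,v\in S$. The average of the first term is
$$
\sum_{\substack{n\le T^2\\(n,P)=1}}n^{-\alpha}\left|\frac1{|S|}\int_Sn^{-iu}\,du\right|^2\ge1,
$$
as we see by keeping only $n=1$. By $0<E(1)<1$ and \eqref{box}, the average of the second term is in absolute value at most
$$
\frac{T^{2-2\alpha}}{|S|}\int_{-T}^T\frac{dt}{|\alpha-1+it|}\ll6^MT^{1-2\alpha}\log T.
$$
This bound also covers the third term, and it tends to zero because $6^M\le T^{0.9(2\alpha-1)}$. So the average of $G$ has real part at least $1-o(1)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{secth2}

The assumption on $\tau$ means that $0<\beta<2\alpha-1$, so we may take $\lambda=\beta/2$ in Section~\ref{secproof}. Since $2^{1-\alpha}<\sqrt2<1.44$, we have $0.24\,\lambda^{1-\alpha}=1.44\cdot2^{\alpha-1}\tau>\tau$. Let $t=u-v$ with $u,v\in S$. By Lemma~\ref{lemma1},
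$$
|G(\alpha+it)|\le\frac12e^{-\tau L}|\zeta(\alpha+it)|\le\frac12+\frac12|\zeta(\alpha+it)|\,\mathbf{1}_F(|t|),
$$
where $\mathbf{1}_F$ is the indicator function of $F$. Averaging over $u$ and $v$ and applying Lemma~\ref{lemma2}, we find that
$$
1-o(1)\le\frac12+\frac1{|S|}\int_F|\zeta(\alpha+it)|\,dt.
$$
Thus the last integral is at least $|S|/3$. For fixed $\alpha\in(1/2,1)$ one has $\int_0^T|\zeta(\alpha+it)|^2\,dt\ll T$ (see \cite[Theorem 7.2]{titch}), so the Cauchy--Schwarz inequality gives $|S|^2\ll T\meas(F)$. Finally $|S|\ge T^{1-0.9\lambda}$ by \eqref{box}, and hence
$$
\meas(F)\gg T^{1-1.8\lambda}=T^{1-0.9\beta}.
$$
For large $T$ this implies $\meas(F)\ge T^{1-\beta}$, as claimed.

\section{Concluding remarks}\label{secconc}

In \eqref{primesum} we replaced every prime by the largest one. The prime number theorem gives $\sum_{p\mid P}p^{-\alpha}\sim M^{1-\alpha}/((1-\alpha)(\log M)^\alpha)$, and with this single change the proof yields \eqref{mont} for every
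$$
c_\alpha<\frac{2^{\alpha-2}(2\alpha-1)^{1-\alpha}}{1-\alpha}.
$$

Theorem~\ref{th1} remains true when $t$ is restricted to the integers. One sorts the integers in $[0,T]$ into the $6^M$ classes, reads $|S|$ as a cardinality, and replaces the integrals over $u$, $v$ and $t$ by sums.

The argument also has limitations. Its constant tends to zero as $\alpha\to1/2$, whereas those in \cite{bs,dw} tend to infinity. Since $t$ arises as a difference of two points of $S$, we cannot place it in a prescribed interval such as $[T/2,T]$. For the same reason the numbers $p^{it}$ can only be steered towards $1$. Thus, unlike Montgomery's method, the argument does not produce very small values of $|\zeta|$ or large values of $\arg\zeta$.

\end{document}
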